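\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\al}{\omega_1}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\res}{\restriction}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\MRP}{\mathrm{MRP}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\hht}{ht}

\title{Club isomorphisms and mapping reflection under PFA($T^*$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume Krueger's forcing axiom $\PFA(T^*)$ for an almost Suslin tree $T^*$. We give a complete invariant for club isomorphism of normal Aronszajn trees. For Hausdorff $T^*$, we show that all normal almost Suslin trees are club-isomorphic exactly when $T^*\otimes T^*$ is almost Suslin, and that otherwise they have $2^{\aleph_1}$ types. The normal Aronszajn trees without almost Suslin subtrees always have $2^{\aleph_1}$ types. This settles two questions of Mart\'inez-Ranero and Polymeris. We also prove that $\PFA(T^*)$ refutes the Mapping Reflection Principle, contrary to a theorem stated in their paper.
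\end{abstract}

\maketitle

By an \emph{almost Suslin tree} we mean an Aronszajn tree in which the heights of any antichain form a nonstationary set. Building on Schlindwein \cite{Sch}, Krueger \cite{Kru20} proved the consistency of $\PFA(T^*)$, the forcing axiom for proper posets that keep a given tree $T^*$ almost Suslin. He asked whether it implies the Mapping Reflection Principle ($\MRP$). He also recorded a question of Moore: does it imply that any two normal almost Suslin trees are club-isomorphic?

Mart\'inez-Ranero and Polymeris \cite{MP} proved that under $\PFA(T^*)$ the normal special Aronszajn trees are pairwise club-isomorphic, and they built a particular $T^*$ for which Moore's question has a negative answer. They left two problems open. Does their first result extend to all normal Aronszajn trees without almost Suslin subtrees, in analogy with \cite{Kru25}? Can Moore's question have a positive answer for some other $T^*$? Later work on club isomorphisms, such as \cite{MT}, centers on Martin's axiom, under which there are no almost Suslin trees.

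Here we determine, for every $T^*$, which normal Aronszajn trees are club-isomorphic under $\PFA(T^*)$. On a club of levels, each Aronszajn tree splits into a special part and a part without stationary antichains (Theorem \ref{thm:dec}). Applied to $T^*\otimes U$, this splitting colors the nodes of $U$ by subsets of $T^*$. Two normal trees are club-isomorphic if and only if, on some club, the colored trees are back-and-forth equivalent (Theorem \ref{thm:class}).

We deduce an exact answer to Moore's question (Theorem \ref{thm:moore}). For Hausdorff $T^*$, the number of club-isomorphism types of normal almost Suslin trees is $1$ if $T^*\otimes T^*$ is almost Suslin, and $2^{\aleph_1}$ otherwise. Every coherent $T^*$ falls under the first case, so the second problem has a positive solution. The first has a negative solution for every $T^*$ (Theorem \ref{thm:nosub}), although it becomes positive if subtrees are replaced by stationary subsets (Corollary \ref{cor:iso}).

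It is stated in \cite[Theorem 2.7]{MP} that $\PFA(T^*)$ implies $\MRP$. We prove that $\PFA(T^*)$ implies the \emph{failure} of $\MRP$ (Theorem \ref{thm:mrp}), and we locate the gap in Remark \ref{rmk:gap}. By contrast, the analogous axiom for a coherent Suslin tree does imply $\MRP$ \cite{MY}. Our proofs use no result of \cite{MP}.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:side} gives a criterion for $T^*$-properness that covers the four posets we need. Section \ref{sec:mrp} deals with $\MRP$, Section \ref{sec:dec} with the decomposition of Aronszajn trees, and Section \ref{sec:iso} with club isomorphisms.

\section{Preliminaries}\label{sec:prelim}

The letters $U,V,W,Y,Z$ denote Aronszajn trees, which we take to be elements of $H(\omega_2)$. We write $U_\alpha$ for the $\alpha$-th level and $u\res\xi$ for the node $v\le u$ of height $\xi$. For $X\subseteq U$, let $\hht[X]$ be the set of heights of its nodes, and let $X\res C$ consist of those with height in $C$. The set $X$ is \emph{stationary} if $\hht[X]$ is, and \emph{special} if it is a countable union of antichains. The disjoint sum is $U+V$ and the levelwise product is $U\otimes V$. A tuple of nodes of equal height is regarded as a node of the product.

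A tree is \emph{Hausdorff} if distinct nodes of the same limit height have distinct sets of predecessors. It is \emph{normal} if it is Hausdorff, has a root, and each node has $\aleph_0$ successors on each higher level. A \emph{coherent} tree is an uncountable downwards closed subset of $\omega^{<\al}$ in which any two nodes of equal height differ in finitely many places. We call $U$ and $V$ \emph{club-isomorphic} if $U\res C\cong V\res C$ for a club $C\subseteq\al$.

Throughout, $T^*$ is an almost Suslin tree, not necessarily Hausdorff. Identifying those of its nodes of limit height that have the same predecessors gives a Hausdorff almost Suslin tree $\hT$, with quotient map $x\mapsto\hat x$. If $T^*$ is Hausdorff, then $\hT=T^*$.

Write $y<^-x$ if $\hht(y)<\hht(x)$ and $y\not<x$.

\begin{definition}[{\cite[Section 1]{Kru20}}]
A poset $\P$ is \emph{$T^*$-proper} if for all large regular $\theta$ and club many countable $M\prec H(\theta)$, each $p\in\P\cap M$ has an $(M,\P)$-generic extension $q$ with the following property. Let $\dot A\in M$ name a subset of $T^*$, let $x\in T^*_{M\cap\al}$ and $R\in\{<,<^-\}$. If $r\le q$ forces $x\in\dot A$, then for some $y\mathrel{R}x$ an extension of $r$ forces $y\in\dot A$.
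\end{definition}

\begin{theorem}[{\cite[Proposition 2.5, Theorem 2.6]{Kru20}}]\label{thm:kru}
$\PFA(T^*)$ holds if and only if any $\aleph_1$ dense subsets of a $T^*$-proper poset are met by a filter. If there is a supercompact cardinal, then in some $\al$-preserving forcing extension $T^*$ is almost Suslin and $\PFA(T^*)$ holds.
\end{theorem}

A \emph{model} is a countable $N\prec H(\omega_2)$, and its \emph{height} is $\delta_N=N\cap\al$. Models are always understood to contain $T^*$ and the finitely many parameters from $H(\omega_2)$ fixed before them. The set of their heights contains a club.

\begin{definition}
Let $N$ be a model. A node $u\in U_{\delta_N}$ is \emph{generic} over $N$ if every $A\subseteq U$ in $N$ that contains $u$ also contains a node below $u$. A \emph{morphism} from $W$ to $U$ is a partial function preserving heights and $<$. A node $w\in W_{\delta_N}$ \emph{determines} $u$ over $N$ if $\pi(w)=u$ for some morphism $\pi\in N$.
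\end{definition}

We omit ``over $N$'' when $N$ is clear. If $u\in A\in N$ and $u$ is generic, then cofinally many predecessors of $u$ lie in $A$. Determination is transitive, and a node determines a tuple if and only if it determines each entry. The argument for (a) below is that of \cite[Lemma 1.5]{Kru20}.

\begin{lemma}\label{lem:basic}
Let $N$ be a model and $\delta=\delta_N$.
\begin{enumerate}[{\rm (a)}]
\item Let $X\subseteq U$ be in $N$. If $X$ contains no stationary antichain, every node of $X\cap U_\delta$ is generic. If $X$ is special, none is.
\item A node determined by a generic node is generic.
\item A generic node has uncountably many successors.
\item In a coherent tree, any two nodes of height $\delta$ determine each other.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u\in A\cap X\cap U_\delta$ with $A\in N$. In the first case, some club in $N$ avoids the heights of the minimal elements of $A\cap X$. It contains $\delta$, so $u$ is not minimal. In the second case, $u$ lies in an antichain belonging to $N$.

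(b) Pull $A$ back along the morphism.

(c) Otherwise some $v<u$ has countably many successors. They all lie in $N$, but $u$ does not.

(d) If $z,z'$ agree on $[\gamma,\delta)$, use the map replacing the initial segment $z\res\gamma$ by $z'\res\gamma$, wherever its value lies in the tree.
\end{proof}

By (a), $U$ is almost Suslin if and only if all nodes of $U_{\delta_N}$ are generic over $N$ for every model $N$.

Let $U$ be Hausdorff and let $U'$ be the set of nodes with uncountably many successors. An $\al$-tree with finite levels has a cofinal branch, so each node of $U'$ has infinitely many successors in $U'$ on all high enough levels. Hence for some club $C$, adding a root to $U'\res C$ gives a normal tree $U^\circ$. On a club, the levels of $U^\circ$ are those of $U'$. In particular $U^\circ_{\delta_N}$ contains every generic node of $U_{\delta_N}$. If $U$ is almost Suslin, it is therefore club-isomorphic to $U^\circ$.

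\section{Side conditions}\label{sec:side}

Our posets use models as side conditions, following Todorcevic \cite{Tod84a}. To check $T^*$-properness we must reflect a condition along the predecessors of a node $x\in T^*$. Some nodes of the condition may then be reflected to their own predecessors. The next notion records which ones.

\begin{definition}
Let $N$ be a model, $x\in T^*_{\delta_N}$ and $\bar t\in(W_{\delta_N})^n$. A set $I\subseteq n$ is a \emph{pattern} of $(x,\bar t)$ over $N$ if every subset of the product tree that belongs to $N$ and contains $(x,\bar t)$ also contains some $(y,\bar t')$ with $y<x$ and $\{i:t'_i<t_i\}=I$.
\end{definition}

We write $\bar t_J$ for the subtuple indexed by $J$.

\begin{lemma}\label{lem:pattern}
\begin{enumerate}[{\rm (a)}]
\item If $\emptyset$ is a pattern of $(x,\bar t_J)$, then $(x,\bar t)$ has a pattern disjoint from $J$. In particular, $(x,\bar t)$ always has a pattern.
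\item Suppose that $W$ is Hausdorff, and that $(x,\bar t_I)$ is generic and determines no $t_j$ with $j\notin I$. Then $I$ is a pattern of $(x,\bar t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, intersect counterexamples for the finitely many $I$ disjoint from $J$. In the resulting set, each $(y,\bar t')$ with $y<x$ has $t'_i<t_i$ for some $i\in J$. Its projection contradicts the hypothesis. For $J=\emptyset$ the hypothesis says that $x$ is generic, which is true.

(b) Let $z=(x,\bar t)$. For a node $a$ of the product tree, let $a_j$ be its $j$-th coordinate in $W$, and let $a_*$ consist of its $T^*$-coordinate and the coordinates in $I$. For $J\subseteq n\setminus I$, write $a\prec_Jb$ if $a_*<b_*$ and $a_j\not<b_j$ for all $j\in J$. We show by induction on $|J|$ that every $A\in N$ containing $z$ contains some $a\prec_Jz$. For $J=\emptyset$ this is the genericity of $z_*$.

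Suppose that $A$ is a counterexample for $J=\{j\}$. Fix $e:W\to\omega$ in $N$ that is injective on each level. Let $A'$ be the set of $b\in A$ such that $e(b_j)=e(t_j)$ and no $a\in A$ satisfies $a\prec_{\{j\}}b$. Then $\{(b_*,b_j):b\in A'\}$ is a morphism in $N$ sending $z_*$ to $t_j$, a contradiction.

To pass from $J$ to $J\cup\{j\}$, let $A'$ be the set of $b\in A$ of limit height such that for every $\gamma<\hht(b)$ some $a\in A$ satisfies
\[
a\prec_Jb,\qquad \hht(a)>\gamma,\qquad a\res\gamma=b\res\gamma .
\]
By the induction hypothesis, $z\in A'$. By the previous paragraph there is $b\in A'$ with $b\prec_{\{j\}}z$. As $W$ is Hausdorff, there is $\gamma<\hht(b)$ such that $b_k\res\gamma\ne t_k\res\gamma$ whenever $b_k\not<t_k$. Take $a$ as displayed, and let $k\in J\cup\{j\}$. If $b_k\not<t_k$, then $a_k\not<t_k$ by the choice of $\gamma$. If $b_k<t_k$, then $k\in J$, so $a_k\not<b_k$ and again $a_k\not<t_k$. Thus $a\prec_{J\cup\{j\}}z$.
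\end{proof}

Call a family $\F$ of finite subsets of $W$ \emph{unbounded} if for each $\gamma<\al$ it has a member with no node of height less than $\gamma$.

\begin{lemma}\label{lem:avoid}
If $\F\in N$ is unbounded and $E\subseteq W$ is finite, then some $F\in\F\cap N$ has no node below a node of $E$.
\end{lemma}

\begin{proof}
We may assume $\emptyset\notin\F$, so $\F$ has an uncountable pairwise disjoint subfamily. By \cite{BMR}, every uncountable pairwise disjoint family of finite subsets of an Aronszajn tree has two members such that each node of one is incomparable with each node of the other. Since $\al\to(\al,\omega)^2$, infinitely many members of $\F$ are pairwise related in this way. By elementarity we find them in $N$. Each node of $E$ lies above nodes from at most one of them.
\end{proof}

A \emph{supported poset over $W$} is a poset $\P$ in which each condition $p$ is assigned:
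\begin{itemize}
\item a finite $\in$-chain $\N_p$ of models, with set of heights $H_p$;
\item a finite set $\sigma_p\subseteq W\res H_p$, closed under restriction to the levels in $H_p$;
\item for each $N\in\N_p$, an object $p|\delta_N\in N$.
\end{itemize}
In all our examples, $p|\alpha$ is what remains of $p$ after deleting the models, levels and nodes of height at least $\alpha$.

Call a countable $M\prec H(\theta)$, for large regular $\theta$, \emph{suitable} if it contains $H(\omega_2)$, $\P$, these assignments and the fixed parameters. Whenever $M$ is given, we put $N=M\cap H(\omega_2)$ and $\delta=\delta_N$.

\begin{definition}
Let $M$ be suitable, let $N\in\N_r$, and let $\bar t$ list $\sigma_r\cap W_\delta$ without repetitions. A triple $(s,\beta,\bar t')\in M$ is an \emph{$I$-copy} of $(r,\delta,\bar t)$ if:
\begin{enumerate}
\item[(C1)] $s\in\P$, $\beta\in H_s$, $s|\beta=r|\delta$, and $\bar t'$ is a list of $\sigma_s\cap W_\beta$ without repetitions, of the same length as $\bar t$;
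\item[(C2)] $t'_i<t_i$ for $i\in I$, and no other node of $\sigma_s$ of height at least $\beta$ is below any $t_j$;
\item[(C3)] if $W$ is Hausdorff, the nodes $t_j\res\beta$ are pairwise distinct.
\end{enumerate}
\end{definition}

In the next proof, the model following $N$ is used to absorb the parameter $x$. A similar device appears in \cite[Section 3]{MP}.

\begin{lemma}\label{lem:crit}
Let $\P$ be a supported poset. Suppose that for each suitable $M$ and $p\in\P\cap M$ there is $q\le p$ such that the following hold for all $r\le q$ and $x\in T^*_\delta$.
\begin{enumerate}[{\rm (i)}]
\item $N\in\N_r$.
\item There are a list $\bar t$ of $\sigma_r\cap W_\delta$, a pattern $I$ of $(x,\bar t)$, and a set $\Gamma\in M$ containing $(r,\delta,\bar t)$, such that $s$ is compatible with $r$ whenever $(s,\beta,\bar t')\in\Gamma$ is an $I$-copy or an $\emptyset$-copy.
\end{enumerate}
Then $\P$ is $T^*$-proper.
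\end{lemma}

\begin{proof}
Let $D\in M$ be dense open, let $\dot A\in M$, and suppose that $r\le q$ lies in $D$ and forces $x\in\dot A$. For each $R\in\{<,<^-\}$ we find $y\mathrel{R}x$ and $s\in D\cap M$, compatible with $r$, that forces $y\in\dot A$. This suffices, since the case where $\dot A$ names $T^*$ shows that $q$ is $(M,\P)$-generic.

Take $\bar t,I,\Gamma$ from (ii). Fix $\gamma<\delta$ such that $t_i\res\gamma=t_j\res\gamma$ only when $t_i$ and $t_j$ have the same predecessors. Let $\Delta$ be the set of $(s,y,\bar t')$ such that, with $\beta=\hht(y)$:
\begin{itemize}
\item $(s,\beta,\bar t')$ belongs to $\Gamma$ and satisfies (C1);
\item $\beta>\gamma$, and $t'_i\res\gamma=t_i\res\gamma$ for all $i$;
\item $s\in D$ and $s\Vdash y\in\dot A$.
\end{itemize}
Then $\Delta\in M$ and $(r,x,\bar t)\in\Delta$. Every member of $\Delta\cap M$ satisfies (C3), and for such a member $t'_i<t_j$ implies $t'_i<t_i$.

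First let $R$ be $<$. Define
\[
\F(y,\bar t')=\bigl\{\{w\in\sigma_s:\hht(w)>\hht(y)\}:(s,y,\bar t')\in\Delta\bigr\}.
\]
The function $\F$ lies in $M\cap H(\omega_2)=N$. We claim that $\F(x,\bar t)$ is unbounded. If $N$ is the last model of $\N_r$, this family contains $\emptyset$. Otherwise it belongs to the next model $N_1$ and has a member with no node of height less than $\delta_{N_1}$, so the claim follows by elementarity.

Since $I$ is a pattern, there is $(y,\bar t')\in N$ such that $y<x$, $\{i:t'_i<t_i\}=I$, and $\F(y,\bar t')$ is unbounded. By Lemma \ref{lem:avoid}, some $F\in\F(y,\bar t')\cap N$ has no node below any $t_j$. Take $s\in M$ witnessing $F\in\F(y,\bar t')$. Then $(s,\hht(y),\bar t')$ is an $I$-copy in $\Gamma$.

Now let $R$ be $<^-$. Consider the sets $\{y\}\cup\{w\in\sigma_s:\hht(w)\ge\hht(y)\}$, for $(s,y,\bar t')\in\Delta$, as subsets of $T^*+W$. They form a family in $N$, which is unbounded because $(r,x,\bar t)\in\Delta$. Apply Lemma \ref{lem:avoid} with $E$ consisting of $x$ and the $t_j$. This gives $(s,y,\bar t')\in\Delta\cap M$ such that $y<^-x$ and $(s,\hht(y),\bar t')$ is an $\emptyset$-copy.
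\end{proof}

Two of our posets must add a continuous chain of models. We use a variant of Baumgartner's club forcing \cite{Bau}. A \emph{chain} will be a continuous $\in$-increasing $\al$-sequence of models. Let $\B$ be the set of restrictions of chains to finite subsets of $\al$.

\begin{lemma}\label{lem:chain}
Let $M$ be suitable, with $\B\in M$, and let $\nu\in\B\cap M$. Then $\nu\cup\{(\delta,N)\}\in\B$. Moreover, if $\mu\in\B$, $\mu(\delta)=N$ and $\mu\res\delta\subseteq\nu$, then $\nu\cup\mu\in\B$.
\end{lemma}

\begin{proof}
Let $N=\{a_k:k<\omega\}$, and let $\xi_0<\xi_1<\cdots$ be cofinal in $\delta$ with $\dom\nu\subseteq\xi_0$. Choose chains $\vec N^k\in M$ such that $\vec N^0$ extends $\nu$, $\vec N^{k+1}$ agrees with $\vec N^k$ on $\xi_k+1$, and $a_k\in N^{k+1}_{\xi_k+1}$. Their limit on $\delta$ is a continuous sequence of elements of $N$ with union $N$. It extends to a chain with value $N$ at $\delta$. For the second claim, splice this chain at $\delta$ with one extending $\mu$.
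\end{proof}

Suppose that the conditions of a poset have a coordinate $\nu_p\in\B$ that can be extended freely. Fix an $\omega$-enumeration of each model. It is dense to put any $\xi$ into $\dom\nu_p$. For limit $\xi$ and $k<\omega$, it is also dense to put the $k$-th element of $\nu_p(\xi)$ into some $\nu_p(\eta)$ with $\eta<\xi$. Thus $\aleph_1$ dense sets ensure that the union of the $\nu_p$ along a filter is a chain.

\section{Mapping reflection principle}\label{sec:mrp}

The failure of $\MRP$ will come from a closed set of nodes with a prescribed set of heights. A set $B\subseteq W$ is \emph{closed} if it contains every node of limit height that has cofinally many predecessors in $B$.

\begin{lemma}\label{lem:closed}
Assume $\PFA(T^*)$. Let $W$ be Hausdorff, and let $X\subseteq W$ meet each level in an empty or infinite set. Then there are a club $C$ and a closed set $B\subseteq X$ with $\hht[B]=C\cap\hht[X]$.
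\end{lemma}

\begin{proof}
A condition is a triple $p=(\nu_p,B_p,h_p)$, with $\nu_p\in\B$ and $\N_p=\ran\nu_p$, such that:
\begin{enumerate}[(i)]
\item $B_p$ is a finite subset of $X\res H_p$;
\item $h_p$ is a finite partial function from $W\res H_p$ to $\al$, with $h_p(w)<\hht(w)$;
\item if $b\in B_p$, $w\in\dom h_p$ and $b\le w$, then $\hht(b)<h_p(w)$.
\end{enumerate}
The order is coordinatewise reverse inclusion. The set $\sigma_p$ is the closure of $B_p\cup\dom h_p$ under restriction to the levels in $H_p$.

We apply Lemma \ref{lem:crit}. Obtain $q$ by adding $(\delta,N)$ to $\nu_p$. Given $r\le q$ and $x$, take any list $\bar t$ and any pattern. Let $\Gamma$ require that $\{i:t'_i\in B_s\}=\{i:t_i\in B_r\}$. For a copy $(s,\beta,\bar t')\in\Gamma$, we claim that the coordinatewise union of $s$ and $r$ is a condition.

By (C1) and Lemma \ref{lem:chain}, it is enough to check (iii) when $b\in B_s$ has height at least $\beta$, $w\in\dom h_r$ has height at least $\delta$, and $b<w$. Here $w\res\delta=t_j$ for some $j$. By (C2) and (C3), $b=t'_j$. Hence $t_j\in B_r$, and (iii) for $r$ gives $\hht(b)<\delta<h_r(w)$. So the poset is $T^*$-proper.

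Any $w\in(W\res H_p)\setminus B_p$ can be added to $\dom h_p$, because its height is a limit ordinal and $B_p$ is finite. If $\alpha\in H_p\cap\hht[X]$, some node of $X\cap W_\alpha$ can be added to $B_p$, because (iii) excludes only finitely many. We meet the corresponding dense sets for each index $\xi<\al$ and each position in a fixed enumeration of the level $\delta_{\nu_p(\xi)}$.

We obtain a filter $G$ such that $C=\bigcup_{p\in G}H_p$ is a club, $B=\bigcup_{p\in G}B_p$ has the required heights, and each node of $(W\res C)\setminus B$ lies in $\dom h_p$ for some $p\in G$. Suppose that $w$ has limit height and cofinally many predecessors in $B$. Then $\hht(w)\in C$, and by (iii) $w$ lies in no such domain. So $w\in B$.
\end{proof}

We need only the following instance of Moore's principle $\MRP$ \cite{Moo}. Let $\Sigma$ assign a set $\Sigma(M)\subseteq[\al]^\omega$ to club many countable $M\prec H(\theta)$, with $\theta$ large. Suppose that each $\Sigma(M)$ is
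\begin{itemize}
\item \emph{open}: each $A\in\Sigma(M)$ has a finite subset $a$ such that all infinite $A'$ with $a\subseteq A'\subseteq A$ lie in $\Sigma(M)$;
\item \emph{$M$-stationary}: $\Sigma(M)\cap E\cap M\neq\emptyset$ for each club $E\subseteq[\al]^\omega$ in $M$.
\end{itemize}
Then $\MRP$ gives a continuous $\in$-increasing sequence $\langle M_\xi:\xi<\al\rangle$ such that, for each limit $\eta$, we have $M_\eta\in\dom\Sigma$ and $M_\xi\cap\al\in\Sigma(M_\eta)$ for all large enough $\xi<\eta$.

\begin{theorem}\label{thm:mrp}
$\PFA(T^*)$ implies that $\MRP$ fails.
\end{theorem}

\begin{proof}
Let $W$ be the sum of $\aleph_0$ copies of $\hT$, which is almost Suslin. Let $S\subseteq\al$ be stationary and co-stationary. Lemma \ref{lem:closed} gives a closed stationary set $B\subseteq W\res S$. For $\delta\in\hht[B]$, pick $b_\delta\in B\cap W_\delta$ and put
\[
c_\delta=\{\xi<\delta:b_\delta\res\xi\in B\}.
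\]
For other $\delta$, put $c_\delta=\emptyset$. Each $c_\delta$ is closed in $\delta$ and contained in $S$.

For $\delta=M\cap\al$, let $\Sigma(M)=\{A\in[\al]^\omega:\sup A\in\delta\setminus c_\delta\}$. This set is open because $c_\delta$ is closed. It is $M$-stationary because every club $E\in M$ has as an element a limit ordinal outside $S$, and by elementarity one in $M$.

Suppose that $\langle M_\xi:\xi<\al\rangle$ is as given by $\MRP$, and let $D$ be the club $\{M_\xi\cap\al:\xi<\al\}$. Then $D\cap c_\delta$ is bounded in $\delta$ for every limit point $\delta$ of $D$. Take a model $N$ containing $B$ and $D$ with $\delta=\delta_N\in\hht[B]$. Then $\delta$ is a limit point of $D$. The node $b_\delta$ is generic and lies in $B\res D\in N$, so cofinally many of its predecessors lie in $B\res D$. Thus $D\cap c_\delta$ is unbounded in $\delta$, a contradiction.
\end{proof}

\begin{rmk}\label{rmk:gap}
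In the notation of the proof of \cite[Theorem 2.7]{MP}, the unjustified step is the assertion $q\le(f_{p_n},F_{p_n}\cup G(n))$. The ordering requires $F_{p_n}\cup G(n)$ to belong to every model that $q$ adds to $p_n$, and all these models are subsets of $M$. But $G(n)$ is chosen using the node $x_n\notin M$, and need not be contained in $M$.
\end{rmk}

\section{Decomposing Aronszajn trees}\label{sec:dec}

We next show that, under $\PFA(T^*)$, morphisms from $T^*$ are the only obstacle to specializing a tree on a club.

\begin{theorem}\label{thm:dec}
Assume $\PFA(T^*)$ and let $U$ be an Aronszajn tree. There are a club $C$ and morphisms $\pi_\eta$ $(\eta<\al)$ from $T^*$ to $U$ such that the set
\[
K=\{u\in U: u\in\ran\pi_\eta\text{ for some }\eta<\hht(u)\}
\]
contains no stationary antichain and $(U\res C)\setminus K$ is special.
\end{theorem}

\begin{proof}
Call a finite subset of $U_{\delta_N}$, listed as $\bar u$, \emph{free over $N$} if $\emptyset$ is a pattern of $(x,\bar u)$ for every $x\in T^*_{\delta_N}$. The empty set is free. A condition is a pair $p=(\nu_p,f_p)$, with $\nu_p\in\B$ and $\N_p=\ran\nu_p$, such that:
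\begin{enumerate}[(i)]
\item $f_p$ is a finite partial function from $U\res H_p$ to $\omega$, and $f_p(u)\ne f_p(v)$ whenever $u<v$;
\item $\dom f_p\cap U_{\delta_N}$ is free over $N$ for each $N\in\N_p$.
\end{enumerate}
The order is coordinatewise reverse inclusion, and $\sigma_p$ is the closure of $\dom f_p$ under restriction to the levels in $H_p$.

To apply Lemma \ref{lem:crit}, obtain $q$ by adding $(\delta,N)$ to $\nu_p$. Given $r$, $x$ and a list $\bar t$, let $J=\{i:t_i\in\dom f_r\}$. By (ii) and Lemma \ref{lem:pattern}(a), there is a pattern $I$ disjoint from $J$. Let $\Gamma$ require $\{i:t'_i\in\dom f_s\}=J$. For an $I$-copy or $\emptyset$-copy in $\Gamma$, (C2) shows that no node of $\dom f_s$ of height at least $\beta$ is below a node of $\dom f_r$. Hence the coordinatewise union of $s$ and $r$ is a condition, and the poset is $T^*$-proper.

By $\PFA(T^*)$ we obtain a chain $\langle N_\xi:\xi<\al\rangle$ and a partial function $f:U\to\omega$ whose fibers are antichains. By density we may arrange that for each $u\in U_{\delta_{N_\xi}}\setminus\dom f$ there is a finite tuple $\bar u$ from $\dom f$ on the same level such that $(\bar u,u)$ is not free over $N_\xi$.

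Call a set $A$ of tuples $(y,\bar v,v)\in T^*\otimes U\otimes\dots\otimes U$ \emph{linked} if for any two members $(y,\bar v,v)$ and $(y',\bar v',v')$ with $y<y'$, either $v<v'$ or $v_i<v'_i$ for some $i$. For $u$ and $\bar u$ as above, there are $x$ and $A_0\in N_\xi$ witnessing that $\emptyset$ is not a pattern of $(x,\bar u,u)$. Discard from $A_0$ every tuple that is the upper member of a pair violating linkedness. What remains is a linked set in $N_\xi$ that contains $(x,\bar u,u)$.

Fix $e:U\to\omega$ injective on each level. For a linked set $A$ and natural numbers $\bar k,m$, put
\[
\pi_{A,\bar k,m}=\{(y,v):e(v)=m\text{ and }(y,\bar v,v)\in A\text{ for some }\bar v\text{ with }f(v_i)=k_i\text{ for all }i\}.
\]
This is a function by the choice of $e$. It preserves $<$, because $f(v_i)=f(v'_i)$ rules out $v_i<v'_i$. Let $\Pi_\xi$ be the countable set of these morphisms with $A\in N_\xi$. Their ranges cover $U_{\delta_{N_\xi}}\setminus\dom f$.

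The sequence of the $\Pi_\xi$ is increasing and continuous. Enumerate its union as $\langle\pi_\eta:\eta<\al\rangle$. For all $\xi$ in some club $C$, we have $\delta_{N_\xi}=\xi$ and $\Pi_\xi\subseteq\{\pi_\eta:\eta<\xi\}$. Hence $(U\res C)\setminus K\subseteq\dom f$ is special.

Finally, by Fodor's lemma, a stationary antichain in $K$ would have a stationary subset inside a single $\ran\pi_\eta$. Its preimage would be a stationary antichain of $T^*$.
\end{proof}

\begin{definition}
A \emph{kernel} of $U$ is a set $K\subseteq U$ with no stationary antichain such that $(U\res C)\setminus K$ is special for some club $C$.
\end{definition}

\begin{corollary}\label{cor:gen}
Assume $\PFA(T^*)$. Every Aronszajn tree $U$ has a kernel. If a model $N$ contains $U$ and a kernel $K$, then the following are equivalent for $u\in U_{\delta_N}$: $u\in K$; $u$ is generic; $u$ is determined by a node of $T^*_{\delta_N}$. In particular, any two kernels agree on a club of levels.
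\end{corollary}

\begin{proof}
By elementarity, $N$ contains witnesses to Theorem \ref{thm:dec}. Apply Lemma \ref{lem:basic}(a),(b).
\end{proof}

\section{Club isomorphisms}\label{sec:iso}

We can now define the invariant and prove that it is complete.

\begin{definition}
Assume $\PFA(T^*)$. For a normal Aronszajn tree $U$, choose any kernel $K_U$ of $T^*\otimes U$ without nodes of height $0$. The \emph{trace} of $u\in U$ is
\[
\tau(u)=\{x\in T^*:(x,u)\in K_U\}.
\]
A \emph{matching} of normal trees $U$ and $V$ is an equivalence relation $\sim$ on $(U+V)\res C$, for some club $C\ni0$, such that:
\begin{enumerate}
\item[(M1)] the roots are equivalent, and equivalent nodes have equal heights and equal traces;
\item[(M2)] if $u\sim v$ and $\alpha\in C\cap\hht(u)$, then $u\res\alpha\sim v\res\alpha$;
\item[(M3)] if $u\sim v$, then each class has as many nodes above $u$ as above $v$.
\end{enumerate}
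\end{definition}

On a club, traces do not depend on the choice of kernel. Clause (2) below is the usual forcing formulation of back-and-forth equivalence. The poset in the proof adapts that of Abraham and Shelah \cite{AS}.

\begin{theorem}\label{thm:class}
Assume $\PFA(T^*)$. For normal Aronszajn trees $U$ and $V$, the following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $U$ and $V$ are club-isomorphic.
\item For some club $C$, $\mathrm{Col}(\omega,\al)$ forces that there is a trace-preserving isomorphism from $U\res C$ onto $V\res C$.
\item There is a matching of $U$ and $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $f$ be a club isomorphism. Over a model containing $f$, the pairs $(x,u)$ and $(x,f(u))$ determine each other. By Corollary \ref{cor:gen}, $f$ preserves traces on a club of levels.

(2)$\Rightarrow$(3). We may add $0$ to $C$. Put $a\sim b$ if, in the collapse extension, $a$ is sent to $b$ by a trace-preserving isomorphism whose domain and range are each $U\res C$ or $V\res C$. By homogeneity of the collapse, this equivalence relation lies in the ground model. It satisfies (M1)--(M3); the cardinalities in (M3) are absolute because levels are countable.

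(3)$\Rightarrow$(1). Fix a matching $\sim$ on a club $C$, and let $W=U+V$. A condition is a pair $p=(\N_p,f_p)$ such that:
\begin{enumerate}[(i)]
\item $\N_p$ is a finite $\in$-chain of models containing $C$, $K_U$ and $K_V$;
\item $f_p$ is a finite partial injection from $U\res H_p$ to $V\res H_p$, with $f_p(u)\sim u$;
\item if $u\in\dom f_p$ and $\alpha\in H_p\cap\hht(u)$, then $f_p(u\res\alpha)$ is defined and equals $f_p(u)\res\alpha$.
\end{enumerate}
The order is coordinatewise reverse inclusion, and $\sigma_p=\dom f_p\cup\ran f_p$.

We verify the hypothesis of Lemma \ref{lem:crit} with $q=(\N_p\cup\{N\},f_p)$. Let $r\le q$ and $x\in T^*_\delta$. List $\dom f_r\cap U_\delta$ as $u_0,\dots,u_{m-1}$, and put $v_i=f_r(u_i)$ and $\bar t=(\bar u,\bar v)$. Choose a maximal $J\subseteq m$ such that $w=(x,\bar u_J,\bar v_J)$ is generic.

We claim that $w$ determines neither $u_j$ nor $v_j$ for $j\notin J$. By symmetry, suppose that it determines $u_j$. Then $(w,u_j)$ is generic, so by Corollary \ref{cor:gen} it is determined by some $x'\in T^*_\delta$. In particular $(x',u_j)$ is generic. Hence $x'\in\tau(u_j)=\tau(v_j)$, and $(x',v_j)$ is generic. This pair determines $(w,u_j,v_j)$, which is therefore generic, contrary to the maximality of $J$.

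By Lemma \ref{lem:pattern}(b), the set $I$ of positions of $\bar u_J$ and $\bar v_J$ in $\bar t$ is a pattern. Let $\Gamma$ require that $\bar t'=(\bar u',\bar v')$ with $f_s(u'_i)=v'_i$ for $i<m$. Given an $I$-copy or $\emptyset$-copy in $\Gamma$, put
\[
f=f_s\cup f_r\cup\{(u_i\res\xi,v_i\res\xi):i<m,\ \xi\in H_s\setminus\beta\}.
\]
By (C3), the pairs in the third set form an injection. By (C2), each of them either is a pair $(u'_i,v'_i)\in f_s$ or has both entries outside $\sigma_s$. So $f$ is an injection. It respects $\sim$ by (M2), and it satisfies (iii) for the levels in $H_s\cup H_r$. Thus $(\N_s\cup\N_r,f)$ extends $s$ and $r$, and the poset is $T^*$-proper.

Next we show, by induction on $\beta\in H_p$, that any $u\in U_\beta\setminus\dom f_p$ can be added to the domain. Let $\alpha$ be the largest element of $H_p\cup\{0\}$ below $\beta$. We may assume that $a=u\res\alpha$ has an image $b$, where roots are taken to correspond. By (M3), the sets
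\[
P=\{u'\in U:u'>a,\ u'\sim u\},\qquad Q=\{v'\in V:v'>b,\ v'\sim u\}
\]
have equal size. Also $f_p$ maps $P\cap\dom f_p$ onto $Q\cap\ran f_p$. So there is $v\in Q\setminus\ran f_p$, and we add the pair $(u,v)$. The same argument applies to the range.

Consequently, for each node $z\in W$, it is dense that either $z\in\sigma_p$ or no $p'\le p$ has $\hht(z)\in H_{p'}$. It is also dense that $H_p$ reaches above any given countable ordinal. Thus $\PFA(T^*)$ gives an unbounded $H\subseteq\al$ and an isomorphism $f:U\res H\to V\res H$.

If $\alpha$ is a limit point of $H$ and $u\in U_\alpha$, choose $u'\ge u$ in $U\res H$ and send $u$ to $f(u')\res\alpha$. This is independent of $u'$ because $V$ is Hausdorff. The same construction applied to $f^{-1}$ gives the inverse map. So $f$ extends to an isomorphism on the closure of $H$.
\end{proof}

Part (a) of the next corollary includes \cite[Corollary 4.3]{MP}.

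\begin{corollary}\label{cor:iso}
Assume $\PFA(T^*)$. Each of the following classes of normal Aronszajn trees $U$ consists of pairwise club-isomorphic trees:
\begin{enumerate}[{\rm (a)}]
\item those in which every stationary subset contains a stationary antichain;
\item those for which $T^*\otimes U$ is almost Suslin.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), any kernel of $U$ is nonstationary. So $U$ is special on a club, and we may take $K_U=\emptyset$. In case (b), we may let $K_U$ consist of all pairs of positive height. In both cases, normality shows that having the same height is a matching.
\end{proof}

\subsection{Trees without almost Suslin subtrees}

The following construction codes a stationary set into the club-isomorphism type of a tree. It starts from a closed set and fills its gaps with segments of another tree. Call two nodes \emph{equivalent over $N$} if each determines the other.

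\begin{proposition}\label{prop:glue}
Assume $\PFA(T^*)$. Let $Y$ be a Hausdorff Aronszajn tree, let $S\subseteq\al$ be stationary, and let $a_\delta\in\hT_\delta$ for $\delta\in S$. There is a normal Aronszajn tree $U$ such that over every model $N$ containing the parameters of its construction, with $\delta=\delta_N$:
\begin{enumerate}[{\rm (i)}]
\item each node of $U_\delta$ is equivalent to a node of $Y_\delta$, or else $\delta\in S$ and it is equivalent to $a_\delta$;
\item if $\delta\in S$, some node of $U_\delta$ is equivalent to $a_\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be the sum of $\aleph_0$ copies of $\hT$, disjoint from $Y$, and let $X$ consist of all copies of the nodes $a_\delta$. By Lemma \ref{lem:closed}, fix a club $C$ and a closed $B\subseteq X$ with $\hht[B]=C\cap S$. Choose $y_\alpha\in Y_\alpha$ for each $\alpha<\al$.

For $b\in B$ and $\xi<\hht(b)$, let $n(b,\xi)$ be the least $\eta>\xi$ with $b\res\eta\in B$. Define a function $\varphi(b)$ on $\hht(b)$ by
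\[
\varphi(b)(\xi)=\begin{cases} b\res\xi&\text{if }b\res\xi\in B,\\ y_{n(b,\xi)}\res\xi&\text{otherwise.}\end{cases}
\]
If $b<b'$ are in $B$, then $\varphi(b)\subseteq\varphi(b')$. Let $V$ be the tree of all initial segments of the functions $\varphi(b)$. Since $B$ is closed, a node $u=\varphi(b)\res\alpha$ of limit height is of one of two kinds:
\begin{enumerate}
\item[(A)] $b\res\alpha\in B$, and $u=\varphi(b\res\alpha)$;
\item[(B)] there are $\gamma<\alpha$ and $y\in Y_\alpha$ such that $u(\xi)=y\res\xi$ for $\gamma\le\xi<\alpha$.
\end{enumerate}
There are only countably many possible values at each coordinate, so induction shows that the levels of $V$ are countable.

Along a cofinal branch of $V$, the values in $W$ would be pairwise comparable, and hence countable in number. From some point on, all values would then lie in $Y$, and by the definition of $\varphi$ they would be pairwise comparable. This is impossible, so $V$ is a Hausdorff Aronszajn tree.

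Let $N$ be a model, and let $u\in V_\delta$ be of kind (B), with witnesses $\gamma$ and $y$. Consider the map
\[
y'\mapsto(u\res\gamma)\cup\{(\xi,y'\res\xi):\gamma\le\xi<\hht(y')\}
\]
on those $y'\in Y$ of limit height above $\gamma$ whose image lies in $V$. It belongs to $N$. As $Y$ is Hausdorff, it and its inverse are morphisms. So $u$ is equivalent to $y$.

Let $B'$ be the set of nodes of $B$ of limit height with cofinally many predecessors in $B$. As $W$ is Hausdorff, $\varphi\res B'$ and its inverse are morphisms. Each $b\in B\cap W_\delta$ is generic, and so lies in $B'$. Hence $\varphi(b)$ is equivalent to $b$, and thus to $a_\delta$. Such a $b$ exists exactly when $\delta\in S$. Since $\varphi(b)$ is generic, it belongs to $V^\circ$. So $U=V^\circ$ is as required.
\end{proof}

Recall that every stationary subset of $\al$ splits into $\aleph_1$ stationary pieces. It therefore has $2^{\aleph_1}$ stationary, co-stationary subsets with pairwise stationary symmetric differences.

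\begin{theorem}\label{thm:nosub}
Assume $\PFA(T^*)$. There are $2^{\aleph_1}$ pairwise non-club-isomorphic normal Aronszajn trees, none of which has a subset that is an almost Suslin tree in the induced order.
\end{theorem}

\begin{proof}
Fix a special Hausdorff Aronszajn tree $Y$ and arbitrary nodes $a_\delta\in\hT_\delta$. For $S$ stationary and co-stationary, let $U^S$ be given by Proposition \ref{prop:glue}. By Lemma \ref{lem:basic}, $U^S$ has a generic node over $N$ if and only if $\delta_N\in S$. Hence if $U^S$ and $U^{S'}$ are club-isomorphic, then $S\mathbin{\triangle}S'$ is nonstationary.

Suppose that $X\subseteq U^S$ is an almost Suslin tree, with height function $\hht_X$. Then $u\mapsto u\res\hht_X(u)$, with the restriction computed in $U^S$, is a total morphism from $X$ to $U^S$. So $U^S$ has a generic node over every model containing $X$. This contradicts the co-stationarity of $S$.
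\end{proof}

\subsection{The number of almost Suslin trees}

We first show that the class in Corollary \ref{cor:iso}(b) is never empty. The poset is modeled on Todorcevic's idea \cite{Tod07} of mapping an arbitrary Aronszajn tree into a coherent one by finite approximations.

\begin{lemma}\label{lem:coh}
Assume $\PFA(T^*)$. There is a coherent Aronszajn tree $Z$ such that $Z$ and $T^*\otimes Z$ are almost Suslin.
\end{lemma}

\begin{proof}
We define a supported poset over $T^*$. A condition is $p=(\N_p,\sigma_p,L_p,g_p)$, where $\N_p$ and $\sigma_p$ are as in the definition of a supported poset, $L_p\subseteq H_p$, and $g_p:\sigma_p\res L_p\to\omega$ has antichains as fibers. Put $q\le p$ if each coordinate of $q$ includes that of $p$, $L_q\cap H_p=L_p$, and
\[
g_q\text{ is constant on }\{w\res\xi:w\in\sigma_p,\ \hht(w)\ge\xi\}\text{ for each }\xi\in L_q\setminus L_p.\tag{$*$}
\]

To apply Lemma \ref{lem:crit}, obtain $q$ by adding $N$ to $\N_p$. Then $\delta\notin L_r$ for every $r\le q$. Take any list $\bar t$ and any pattern, and let $\Gamma$ require $\beta\notin L_s$. Given a copy in $\Gamma$, form the coordinatewise union of $s$ and $r$, and add the nodes $t_j\res\xi$, for $\xi\in H_s$, to its support.

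If $\xi\in L_s\setminus L_r$, then $\xi>\beta$, so by (C2) no $t_j\res\xi$ lies in $\sigma_s$. Give all these nodes a common value $k_\xi$, where the $k_\xi$ are distinct and previously unused. By (C2), the fibers of the resulting function are antichains. The condition extends $r$ by construction. It extends $s$ because its new levels lie above $\sigma_s$. So the poset is $T^*$-proper.

Any node of $T^*\res H_p$ can be added to $\sigma_p$, together with its restrictions, using unused values. A new top model can also be added, with its height put into $L_p$. With dense sets as in Theorem \ref{thm:class}, we obtain an unbounded set $L$, with increasing enumeration $\langle\lambda_\xi:\xi<\al\rangle$, and a map $g:T^*\res L\to\omega$ whose fibers are antichains. Any two nodes $w,w'\in T^*\res L$ lie in the support of one condition of the filter. By $(*)$, $g(w\res\xi)\ne g(w'\res\xi)$ for only finitely many $\xi\in L$. Hence
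\[
Z=\bigl\{\langle g(w\res\lambda_\xi):\xi<\alpha\rangle:\alpha<\al,\ w\in T^*_{\lambda_\alpha}\bigr\}
\]
is a coherent tree of injective sequences, and so is Aronszajn.

Let $N$ be a model and $x\in T^*_{\delta_N}$. Then $\lambda_\xi<\delta_N$ for $\xi<\delta_N$. By Lemma \ref{lem:basic}(c), the sequence $\langle g(x\res\lambda_\xi):\xi<\hht(x)\rangle$ lies in $Z$. The same formula, wherever it gives a node of $Z$, defines a morphism in $N$. By Lemma \ref{lem:basic}(d), $x$ determines every $z\in Z_{\delta_N}$. Thus $z$ and $(x,z)$ are generic.
\end{proof}

Recall that $\hT=T^*$ when $T^*$ is Hausdorff.

\begin{theorem}\label{thm:moore}
Assume $\PFA(T^*)$. The following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item Any two normal almost Suslin trees are club-isomorphic.
\item Normal almost Suslin trees have fewer than $2^{\aleph_1}$ club-isomorphism types.
\item $T^*\otimes\hT$ is almost Suslin.
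\item $\hT$ is club-isomorphic to a coherent tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $Z$ as in Lemma \ref{lem:coh}. Clearly (1) implies (2).

(2)$\Rightarrow$(3). Suppose that $\{(x_\delta,a_\delta):\delta\in S_0\}$ is a stationary antichain of $T^*\otimes\hT$, indexed by heights. For stationary $S\subseteq S_0$, let $U^S$ be given by Proposition \ref{prop:glue} with $Y=Z$ and these $a_\delta$. Over any model $N$, all nodes of $U^S_{\delta_N}$ are generic, so $U^S$ is almost Suslin.

Let $\delta=\delta_N$. If $\delta\notin S$, every node of $(T^*\otimes U^S)_\delta$ is equivalent to a node of $T^*\otimes Z$, and so is generic. If $\delta\in S$, some node is equivalent to $(x_\delta,a_\delta)$, and so is not generic. Hence the club-isomorphism type of $U^S$ determines $S$ modulo nonstationary sets. This gives $2^{\aleph_1}$ types.

(3)$\Rightarrow$(1). Let $U$ be normal and almost Suslin, let $N$ be a model, and let $u\in U_{\delta_N}$. By Corollary \ref{cor:gen}, $u=\pi(x)$ for a morphism $\pi\in N$ from $T^*$ to $U$. Let $P$ be the set of nodes of $\dom\pi$ of limit height with cofinally many predecessors in $\dom\pi$. As $x$ is generic, $x\in P$.

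If $y,y'\in P$ and $\hat y\le\hat y'$, then every predecessor of $y$ is below $y'$. As $U$ is Hausdorff, this gives $\pi(y)\le\pi(y')$. So $\{(\hat y,\pi(y)):y\in P\}$ is a morphism, and $\hat x$ determines $u$. For each $x'\in T^*_{\delta_N}$, the pair $(x',u)$ is then determined by $(x',\hat x)$, which is generic by (3). Thus $T^*\otimes U$ is almost Suslin, and Corollary \ref{cor:iso}(b) applies.

(1)$\Rightarrow$(4). Apply (1) to $\hT^\circ$ and $Z^\circ$.

(4)$\Rightarrow$(3). Over a model $N$, each $x\in T^*_{\delta_N}$ determines $\hat x$. By Lemma \ref{lem:basic}(d), it then determines every $a\in\hT_{\delta_N}$. So $(x,a)$ is generic.
\end{proof}

\begin{corollary}\label{cor:con}
If there is a supercompact cardinal, then in some forcing extension $\PFA(T^*)$ holds for an almost Suslin tree $T^*$, and there is exactly one normal almost Suslin tree up to club isomorphism.
\end{corollary}

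\begin{proof}
Force $\diamondsuit$ with a small poset, which preserves supercompactness, and let $T^*$ be a coherent Suslin tree (see \cite{Tod84b}). In the extension given by Theorem \ref{thm:kru}, $T^*$ is still coherent, so Theorem \ref{thm:moore} applies.
\end{proof}

\section{Concluding remarks and questions}

Both cases of Theorem \ref{thm:moore} occur: one in Corollary \ref{cor:con}, the other in the model of \cite[Section 4.1]{MP}. Our proof of uniqueness goes through Theorem \ref{thm:dec}, whose poset collapses cardinals. Are large cardinals needed to obtain a model with exactly one normal almost Suslin tree up to club isomorphism?

The proof of Theorem \ref{thm:mrp} shows that, under $\MRP$, no closed subset of an almost Suslin tree has a stationary, co-stationary set of heights. Is $\MRP$ consistent with Suslin's Hypothesis together with the existence of an almost Suslin tree?

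\end{document}
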